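# The Fitting ideal of the tame kernel in multi-quadratic extensions: a short proof of Sands' comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal E/F$ be an extension of totally real number fields with Galois group $G$ of exponent 2. Sands proved that the Fitting ideal of $K_2(\mathcal O_{\mathcal E}^S)$ and the higher Stickelberger ideal agree over $\mathbb Z[1/2][G]$ and, given the Birch–Tate conjecture, over the maximal order of $\mathbb Q[G]$. We derive this theorem from one six-term sequence in Galois cohomology, treating all primes alike. Cramer's rule then replaces his case analysis for biquadratic extensions. It shows that, under the same conjecture, the two ideals are already equal in $\mathbb Z[G]$ in that case.

## I. Introduction

Let $\mathcal E/F$ be a Galois extension of totally real number fields whose group $G$ has exponent 2, and put $\mathcal R=\mathbb Z[G]$. Choose a finite set $S$ of primes of $F$ that includes the infinite primes and those ramified in $\mathcal E$. For an intermediate field $E$, write $\mathcal O_E^S$ for its ring of $S$-integers and $\zeta_E^S$ for the zeta function of that ring. With $\sigma_{\mathfrak p}\in G$ the Frobenius of $\mathfrak p$, the equivariant $L$-function is the meromorphic continuation of
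$$\theta_{\mathcal E/F}^S(s)=\prod_{\mathfrak p\notin S}\bigl(1-\mathrm N\mathfrak p^{-s}\sigma_{\mathfrak p}^{-1}\bigr)^{-1}.$$
Its value $\theta=\theta^S_{\mathcal E/F}(-1)$ belongs to $\mathbb Q[G]$, by the Klingen–Siegel theorem.

Two finite groups govern this value. One is the $S$-tame kernel $K_2(\mathcal O_E^S)$. The other is the cyclic group $W_2(E)=H^0(E,\mathbb Q/\mathbb Z(2))$, whose order is written $w_2(E)$. Set
$$h(E)=|K_2(\mathcal O_E^S)|/w_2(E).$$
We will need the following conjecture only up to sign.

**Conjecture 1.1 (Birch–Tate).** *For $E$ totally real, $|\zeta_E^S(-1)|=h(E)$.*

Its truth does not depend on $S$, since inverting a prime $\mathfrak P$ of $E$ multiplies both sides by $\mathrm N\mathfrak P-1$. The classical result in its direction is the following (see [17] and [16, VI.8]).

**Proposition 1.2.** *The Birch–Tate formula holds up to a power of 2 for every totally real $E$, and exactly when $E$ is abelian over $\mathbb Q$.*

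The objects to be compared are
$$\mathrm{Fit}=\mathrm{Fit}_{\mathcal R}\bigl(K_2(\mathcal O_{\mathcal E}^S)\bigr),\qquad \mathrm{Stick}=\theta\cdot\mathrm{Ann}_{\mathcal R}\bigl(W_2(\mathcal E)\bigr).$$
The first is generated by the maximal minors of a presentation matrix. The second lies in $\mathcal R$ by Deligne–Ribet [5].

The main theorem of Sands [12, Theorem 3.10] says that these ideals have the same extension to $\mathbb Z[1/2][G]$. It also says that they have the same extension to the maximal order of $\mathbb Q[G]$ if Conjecture 1.1 holds for $F$ and its quadratic extensions in $\mathcal E$. His proof uses Kahn's codescent theorem [8], together with the fact that $K_2$ and $W_2$ have Tate cohomology groups of equal order in a quadratic extension $E/F$. That fact is obtained in [13] by computing the two orders separately. Each computation depends on whether $E$ is the first layer $F^{(1)}$ of the cyclotomic $\mathbb Z_2$-extension, and the one for $K_2$ rests on the determination of a capitulation kernel in [14].

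Sections II and III prove the theorem without any of these results. We show that the images of $\mathrm{Fit}$ and $\mathrm{Ann}_{\mathcal R}(W_2(\mathcal E))$ under a character are measured by $H^2$ and $H^1$ of a single Galois module. Their ratio can then be read off from an exact sequence. Besides Proposition 1.2, the only arithmetic inputs are Tate's cohomological description of $K_2$, which already underlies that proposition, and his computation of Galois cohomology in degree 3.

Sections IV and V are not needed for the main theorem. They recover the biquadratic comparison theorems [12, Theorems 4.5 and 4.8] and decide between the alternatives left open there.

Stronger statements are available from much deeper methods. For odd primes, see Johnston and Nickel [7]. A recent preprint of Chen [3] deduces Conjecture 1.1, and the equality $\mathrm{Fit}=\mathrm{Stick}$ for all totally real abelian extensions, from Kurihara's equivariant main conjecture. That route depends on the work of Dasgupta, Kakde, Silliman and Wang on the Brumer–Stark conjecture. We use none of this, and our contribution is the proof rather than the statements.

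Our tools have precedents. Lattice coefficients appear in Yamazaki's Birch–Tate conjecture for tori [18], and [3] treats that conjecture using the isogeny invariance of a cohomological ratio like ours. Burns and Greither [2] obtain Fitting ideals of $H^2$ from perfect complexes. Our Proposition 4.2 is a direct version of that principle, combining the finite replacement of a flat complex [9, §5] with the Hilbert–Burch argument [6, §20.4]. Showing that a leftover unit of the maximal order is harmless is a device of [13, §§VIII–IX] for quadratic extensions, and of Bullach and Macías Castillo [1, §3.3] for biquadratic extensions at $s=0$.

## II. Cohomology of Lattices over Totally Real Fields

Fix a prime $p$, possibly 2, and put
$$\Lambda=\mathbb Z_p[G],\qquad K=K_2(\mathcal O_{\mathcal E}^S)\otimes\mathbb Z_p,\qquad W=W_2(\mathcal E)\otimes\mathbb Z_p,\qquad A=\mathrm{Ann}_\Lambda(W).$$
The extensions of $\mathrm{Fit}$ and $\mathrm{Ann}_{\mathcal R}(W_2(\mathcal E))$ to $\Lambda$ are $\mathrm{Fit}_\Lambda(K)$ and $A$.

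Let $\Gamma$ be the Galois group of the maximal extension of $F$ unramified outside $S$ and $p$. Let $\Gamma_E$ be the subgroup fixing an intermediate field $E$. Write $\bar\gamma$ for the image of $\gamma\in\Gamma$ in $G$, and $c:\Gamma\to\mathbb Z_p^\times$ for the square of the cyclotomic character. Thus $\bar\gamma$ acts on $W$ as $c(\gamma)$.

We let $\Gamma$ act on each finitely generated $\Lambda$-module $M$ through
$$\rho(\gamma)=c(\gamma)\bar\gamma\in\Lambda^\times,$$
and write $H^i(M)$ for the continuous cohomology $H^i(\Gamma,M)$. A *lattice* is a finitely generated $\Lambda$-module without $\mathbb Z_p$-torsion.

Here are the two classical inputs.

**Proposition 2.1 (Tate).**

1. *For each intermediate field $E$, there is a Galois-equivariant isomorphism $H^2(\Gamma_E,\mathbb Z_p(2))\cong K_2(\mathcal O_E^S)\otimes\mathbb Z_p$. As $E$ is totally real, also $H^1(\Gamma_E,\mathbb Z_p(2))\cong W_2(E)\otimes\mathbb Z_p$.*
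2. *For a finite $\Gamma$-module $M$ of $p$-power order, all $H^i(\Gamma,M)$ are finite, and restriction gives $H^3(\Gamma,M)\cong\bigoplus_{v\ \mathrm{real}}H^3(F_v,M)$.*

For (1), see [15, Theorems 5.4 and 6.5]. The form for $S$-integers is in [16, VI.8.2] for odd $p$ and [11, Theorem 0.6] for $p=2$; inverting $p$ does not change the $p$-part of $K_2$. For (2), see [10, (8.3.20) and (8.6.10)].

Shapiro's lemma identifies $H^i(\Gamma_E,\mathbb Z_p(2))$ with $H^i(\mathbb Z_p[\mathrm{Gal}(E/F)])$. In particular, $H^1(\Lambda)$ is finite and $H^2(\Lambda)\cong K$ as $\Lambda$-modules. Since $\sigma=\sigma^{-1}$ in $G$, no choice of convention for the action is involved.

**Lemma 2.2 (The six-term sequence).** *Every lattice $L$ has $H^0(L)=H^3(L)=0$. An exact sequence of lattices $0\to L'\to L\to L''\to0$ therefore gives an exact sequence*
$$0\to H^1(L')\to H^1(L)\to H^1(L'')\to H^2(L')\to H^2(L)\to H^2(L'')\to0.$$
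*Moreover, $H^2(L)\cong K\otimes_\Lambda L$.*

*Proof.* Some $\gamma\in\Gamma_{\mathcal E}$ acts as a scalar $c(\gamma)\ne1$, so $H^0(L)=0$.

A complex conjugation $\gamma$ has $\bar\gamma=1$ and $c(\gamma)=(-1)^2=1$, so it acts trivially on $L$. The finiteness in Proposition 2.1(2) lets us pass to the limit over the modules $L/p^nL$ [10, (2.7.6)]. This gives
$$H^3(L)\cong\bigoplus_{v\ \mathrm{real}}\varprojlim_n\mathrm{Hom}(\mathbb Z/2,L/p^nL)=\bigoplus_{v\ \mathrm{real}}\mathrm{Hom}(\mathbb Z/2,L)=0.$$
The long exact sequence now reduces to the one stated.

Finally, choose a presentation $\Lambda^s\to\Lambda^r\to L\to0$. The kernel and image of the first map are lattices. Two applications of the six-term sequence show that $K^s\to K^r\to H^2(L)\to0$ is exact, whence $H^2(L)\cong K\otimes_\Lambda L$. ∎

The next fact is well known; compare [4, Lemma 2.3].

**Lemma 2.3 (Generators of $A$).** *The elements $\rho(\gamma)-1$, for $\gamma\in\Gamma$, generate the ideal $A$.*

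*Proof.* Let $A'$ be the ideal they generate. On $W$, the element $\rho(\gamma)$ acts as $\bar\gamma^2=1$, so $A'\subset A$. Modulo $A'$, each element of $G$ is a scalar. Also $A'$ contains the numbers $c(\gamma)-1$ for $\gamma\in\Gamma_{\mathcal E}$, and these generate $|W|\mathbb Z_p$ by the definition of $W$. Hence $(\Lambda:A')\le|W|=(\Lambda:A)$. ∎

## III. The Comparison in the Maximal Order

Each character $\chi$ of $G$ extends to a ring homomorphism $\mathbb Q[G]\to\mathbb Q$ and has an idempotent $e_\chi$. The maximal order of $\mathbb Q[G]$ is $\mathcal S=\bigoplus_\chi\mathbb Ze_\chi$, and $\mathcal S[1/2]=\mathbb Z[1/2][G]$. An ideal $I$ of $\mathcal R$ extends to $I\mathcal S=\bigoplus_\chi\chi(I)e_\chi$.

Let $\chi_0$ be the trivial character. For $\chi\ne\chi_0$, let $E_\chi$ be the quadratic extension of $F$ cut out by $\chi$. Define positive integers $k_\chi$ and $w_\chi$ by
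$$\chi(\mathrm{Fit})=k_\chi\mathbb Z,\qquad \chi\bigl(\mathrm{Ann}_{\mathcal R}(W_2(\mathcal E))\bigr)=w_\chi\mathbb Z.$$

**Proposition 3.1 (The ratio at a character).** *We have $k_{\chi_0}/w_{\chi_0}=h(F)$, and $k_\chi/w_\chi=h(E_\chi)/h(F)$ for $\chi\neq\chi_0$.*

*Proof.* We compare $p$-parts for each prime $p$. Let $L_\chi$ be $\mathbb Z_p$, regarded as a quotient ring of $\Lambda$ through $\chi$. Write $q(L)=|H^2(L)|/|H^1(L)|$ when both groups are finite.

By Proposition 2.1(1), $q(\mathbb Z_p[\mathrm{Gal}(E/F)])$ is the $p$-part of $h(E)$. In particular, $q(L_{\chi_0})$ is the $p$-part of $h(F)$. For $\chi\ne\chi_0$, apply the six-term sequence to
$$0\to L_\chi\to\mathbb Z_p[\mathrm{Gal}(E_\chi/F)]\to L_{\chi_0}\to0.$$
It shows that $q(L_\chi)$ is defined and equals the $p$-part of $h(E_\chi)/h(F)$.

It remains to identify the two orders in $q(L_\chi)$, for any $\chi$. We have $H^2(L_\chi)\cong K\otimes_\Lambda L_\chi$, and Fitting ideals commute with base change. So $|H^2(L_\chi)|$ is the $p$-part of $k_\chi$.

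For large $n$, multiplication by $p^n$ kills $H^1(L_\chi)$. Since $H^0(L_\chi)=0$, the connecting map gives $H^0(L_\chi/p^nL_\chi)\cong H^1(L_\chi)$. By Lemma 2.3, the left side is the kernel of $w_\chi$ on $\mathbb Z/p^n$. So $|H^1(L_\chi)|$ is the $p$-part of $w_\chi$. ∎

**Theorem 3.2 (Sands' Comparison Theorem).** *The ideals $\mathrm{Fit}$ and $\mathrm{Stick}$ generate the same ideal of $\mathbb Z[1/2][G]$. If the Birch–Tate conjecture holds for $F$ and every $E_\chi$, then $\mathrm{Fit}\cdot\mathcal S=\mathrm{Stick}\cdot\mathcal S$.*

*Proof.* The $\chi$-components of $\mathrm{Fit}\cdot\mathcal S$ and $\mathrm{Stick}\cdot\mathcal S$ are generated by $k_\chi$ and $\chi(\theta)w_\chi$. The Euler products give
$$\chi_0(\theta)=\zeta_F^S(-1),\qquad \chi(\theta)=\zeta_{E_\chi}^S(-1)/\zeta_F^S(-1)\quad(\chi\ne\chi_0).$$
By Proposition 3.1, the conjecture implies $|\chi(\theta)|=k_\chi/w_\chi$ for every $\chi$. By Proposition 1.2, this equality always holds up to a power of 2. ∎

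## IV. Biquadratic Extensions

Theorem 3.2 leaves only the prime 2 to consider. From now on $p=2$, so that $\Lambda$ is a local ring. The first two results of this section place no restriction on the order of $G$. Write $C^i(L)$ and $Z^i(L)$ for the continuous inhomogeneous cochains and cocycles, and $d$ for the coboundary.

**Lemma 4.1.** *The $\Lambda$-modules $C^1(\Lambda)$ and $Z^2(\Lambda)$ are flat, and $I\,C^1(\Lambda)=C^1(I)$ for every ideal $I$ of $\Lambda$.*

*Proof.* A short exact sequence of lattices $0\to L'\to L\to L''\to0$ splits over $\mathbb Z_2$, so each $C^i$ preserves its exactness. The same is true of $Z^2$, where only surjectivity needs proof. Lift a cocycle in $Z^2(L'')$ to $f\in C^2(L)$. Then $df\in Z^3(L')$, and $H^3(L')=0$ gives $df=df'$ with $f'\in C^2(L')$. The cocycle $f-f'$ is the required lift.

Let $T$ be $C^1$ or $Z^2$. The presentation argument of Lemma 2.2 shows that the natural map $T(\Lambda)\otimes_\Lambda L\to T(L)$ is an isomorphism for every lattice $L$. Taking $L=I$ identifies $T(\Lambda)\otimes_\Lambda I\to T(\Lambda)$ with the inclusion $T(I)\subset T(\Lambda)$. Both claims follow. ∎

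**Proposition 4.2 (The Fitting ideal is proportional to $A$).** *There is $\Delta\in\mathbb Q_2[G]^\times$ such that $\mathrm{Fit}_\Lambda(K)=\Delta A$.*

*Proof.* Choose cocycles $z_1,\dots,z_n$, with $n\geq1$, whose classes generate $H^2(\Lambda)\cong K$. Define $Y$ by the exact sequence
$$0\to Y\to C^1(\Lambda)\oplus\Lambda^n\to Z^2(\Lambda)\to0,\qquad (f,x)\mapsto df-\sum_jx_jz_j.\tag{$*$}$$
By Lemma 4.1, $Y$ is flat.

The projection $b:Y\to\Lambda^n$ has cokernel $K$ and kernel $Z^1(\Lambda)$. Let $a\in Z^1(\Lambda)$ be the coboundary of $1$, so that $a(\gamma)=\rho(\gamma)-1$. Since $H^0(\Lambda)=0$ and $H^1(\Lambda)$ is finite, $\Lambda a$ is free of rank one and has finite index in $\ker b$. Thus $Y$ is finitely generated, and hence free. Counting $\mathbb Z_2$-ranks gives $Y\cong\Lambda^{n+1}$.

Fix a basis of $Y$, so that $b$ becomes an $n\times(n+1)$ matrix. Its signed maximal minors generate $\mathrm{Fit}_\Lambda(K)$. By Cramer's rule they form a vector in $\ker b$, which must be $\Delta a$ for some $\Delta\in\mathbb Q_2[G]$. Hence $\mathrm{Fit}_\Lambda(K)=\Delta J$, where $J$ is generated by the coordinates of $a$. As $\mathrm{Fit}_\Lambda(K)$ has finite index in $\Lambda$, the element $\Delta$ is invertible.

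Because $Z^2(\Lambda)$ is flat, $(*)$ stays exact modulo any ideal $I$. Lemmas 4.1 and 2.3 then give
$$J\subset I\iff a\in IY\iff a\in I\,C^1(\Lambda)=C^1(I)\iff A\subset I.$$
Therefore $J=A$. ∎

Put $\mathcal M=\mathcal S\otimes\mathbb Z_2$. This is a product of copies of $\mathbb Z_2$, so $\mathcal M^\times=1+2\mathcal M$.

**Lemma 4.3.** *If $|G|\le4$, then $2\mathcal MA\subset A$. Consequently $uA=A$ for every $u\in\mathcal M^\times$.*

*Proof.* If $|G|\le2$, then $2\mathcal M\subset\Lambda$. So let $G=\langle\sigma,\tau\rangle$ have order 4, and put $w=|W|$.

Every $c(\gamma)$ is $1$ modulo $8$, so $8\mid w$. Also $c(\gamma)^2\equiv1\pmod w$, because $\gamma^2\in\Gamma_{\mathcal E}$. It follows that $c(\gamma)\equiv1\pmod{w/2}$. Thus, for $g\in G$, the element $1+g$ acts on $W$ as an even integer, and $1-g$ acts as a multiple of $w/2$.

By Lemma 2.3, it suffices to show that $W$ is killed by each element
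$$2e_\chi\bigl(\rho(\gamma)-1\bigr)=\frac{c(\gamma)\chi(\bar\gamma)-1}{2}\,\bigl(1+\chi(\sigma)\sigma\bigr)\bigl(1+\chi(\tau)\tau\bigr)\in\Lambda.$$
If $\chi\ne\chi_0$, one of the last two factors acts as a multiple of $w/2$ and the other as an even integer. If $\chi=\chi_0$, both act as even integers and the first factor is divisible by $w/4$. This proves the inclusion. Applying it to $u-1$ and $u^{-1}-1$ gives $uA=A$. ∎

**Theorem 4.4 (Comparison Theorem for quadratic and biquadratic extensions).** *Suppose that $|G|\le4$ and that the Birch–Tate conjecture holds for $F$ and every $E_\chi$. Then $\mathrm{Fit}=\mathrm{Stick}$.*

*Proof.* Theorem 3.2 gives equality at every odd prime. At 2, together with Proposition 4.2, it gives $\Delta A\mathcal M=\theta A\mathcal M$. Each component of $A\mathcal M$ is a nonzero ideal of $\mathbb Z_2$, so $\Delta=\theta u$ with $u\in\mathcal M^\times$. By Lemma 4.3, $\mathrm{Fit}_\Lambda(K)=\theta uA=\theta A$. ∎

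## V. Applications

For $\mathcal E/F$ biquadratic, number the characters $\chi_0,\dots,\chi_3$ and use the subscript $i$ in place of $\chi_i$. If $F^{(1)}\subset\mathcal E$, arrange that $E_1=F^{(1)}$.

The proof of Proposition 3.1 shows that $k_0=|K_2(\mathcal O_F^S)|$. For $i\geq1$, let $\tau_i$ generate $\mathrm{Gal}(E_i/F)$. The same proof, with Lemma 2.2 applied to $E_i/F$, shows that $k_i$ is the order of the cokernel of $1+\tau_i$ on $K_2(\mathcal O_{E_i}^S)$. This is also the order of its kernel, written $k_2^S(E_i)^-$ in [12].

**Proposition 5.1 (The Fitting ideal of a biquadratic extension).** *Unconditionally, $\mathrm{Fit}$ consists of the elements $\sum_{i=0}^3x_ik_ie_i$, with $x_i\in\mathbb Z$, such that*

- *$x_1+x_2+x_3$ is even, and*
- *$x_0\equiv x_1\pmod2$ if $F^{(1)}\subset\mathcal E$.*

*Proof.* At odd primes this is the definition of the $k_i$. At 2, multiplication by $\Delta$ takes $w_ie_i$ to a $\mathbb Z_2^\times$-multiple of $k_ie_i$. So it suffices to give the same description of $A$, with $w_i$ in place of $k_i$ and with $x_i\in\mathbb Z_2$.

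Write $\rho(\gamma)-1=\sum_ix_i(\gamma)w_ie_i$, so that $c(\gamma)\chi_i(\bar\gamma)=1+w_ix_i(\gamma)$. By Lemma 2.3, each $w_i$ is even and each $x_i$ takes an odd value. Hence $\varphi_i=x_i\bmod2$ is a nontrivial homomorphism $\Gamma\to\mathbb F_2$.

For $i\ge1$, the congruence $c\equiv1\pmod8$ gives $w_i\equiv2\pmod4$ and $(-1)^{\varphi_i}=\chi_i$. The map $\varphi_0$ factors through $c$, which cuts out the cyclotomic $\mathbb Z_2$-extension, so $\varphi_0$ cuts out $F^{(1)}$. The linear relations among the $\varphi_i$ are therefore generated by $\varphi_1+\varphi_2+\varphi_3=0$, together with $\varphi_0=\varphi_1$ when $F^{(1)}\subset\mathcal E$.

Since $\Lambda\subset\mathbb Z_2+2\mathcal M$, Lemmas 2.3 and 4.3 show that $A$ is spanned over $\mathbb Z_2$ by $2\mathcal MA$ and the $\rho(\gamma)-1$. Thus $A/2\mathcal MA\subset\mathbb F_2^4$ is the image of $(\varphi_0,\dots,\varphi_3)$. This is the subspace defined by the relations just listed. ∎

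In particular, alternative (b) always holds in both Theorem 4.5 and Theorem 4.8 of [12], and the hypotheses made there on intersections of norm groups can be dropped.

The index formula of [12, Proposition 4.9] also has a direct proof, valid for $G$ of any order.

**Proposition 5.2 (The index of the higher Stickelberger ideal).** *If the Birch–Tate conjecture holds for $\mathcal E$, then $(\mathcal R:\mathrm{Stick})=|K_2(\mathcal O_{\mathcal E}^S)|$.*

*Proof.* The annihilator of the cyclic group $W_2(\mathcal E)$ has index $w_2(\mathcal E)$ in $\mathcal R$. Multiplication by $\theta$ on $\mathbb Q[G]$ has determinant $\prod_\chi\chi(\theta)=\zeta_{\mathcal E}^S(-1)$. So the index is $w_2(\mathcal E)\,|\zeta_{\mathcal E}^S(-1)|$. ∎

Our last statement contains [12, Corollary 5.3].

**Corollary 5.3.** *If $\mathcal E/F$ is biquadratic and $\mathcal E$ is abelian over $\mathbb Q$, then $\mathrm{Fit}=\mathrm{Stick}$, and this ideal has index $|K_2(\mathcal O_{\mathcal E}^S)|$ in $\mathbb Z[G]$.*

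*Proof.* Combine Proposition 1.2, Theorem 4.4 and Proposition 5.2. ∎
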